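\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SL}{SL}
\newcommand{\kk}{\mathbf{k}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
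\newcommand{\PP}{\mathbb{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\dlt}{\tfrac{dt}{t}}

\title[Affine varieties that agree at infinity]
{Automorphism groups of affine varieties that agree at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Let $X$ be an affine variety whose cone at infinity is Gorenstein of index $A\geq 1$ with at most an isolated singularity. We show that the group $\SAut(X)$ generated by all $\GG_a$-actions is unchanged by every deformation of $X$ that is trivial to order $A$ at infinity. This holds in all dimensions and requires no knowledge of generators or relations.

As an application, let $V$ be a Fano manifold with $-K_V\sim 2H$, where $H$ is a smooth hyperplane section in a projectively normal embedding. We prove that the variety $V\setminus H$ determines the pair $(V,H)$, whereas $\Aut(V\setminus H)$ is the semidirect product of $\Aut(V,H)$ with a group that depends only on $H$. We also show that the automorphism group of the variety $\SL_2$ retracts onto $\mathrm{O}_4$ with residually nilpotent kernel.
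\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $\kk$ is algebraically closed of characteristic zero, and varieties are irreducible. For an affine variety $X$, let $\SAut(X)\subseteq\Aut(X)$ be the subgroup generated by all $\GG_a$-actions. This paper is about the following problem.

\begin{question*}
How much of an affine variety is remembered by its automorphism group, provided that this group is large?
\end{question*}

For varieties with a lot of linear symmetry, little is forgotten. Over $\mathbb{C}$, the abstract automorphism group determines $\AA^n$ among connected affine varieties \cite{CRX}. Regeta and van Santen \cite{RvS} proved that it determines affine toric varieties among normal affine ones, and smooth affine spherical varieties among smooth affine ones up to a field automorphism; tori are excluded in both statements. In the opposite direction, the results closest to ours are the following.
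\begin{enumerate}[label=\roman*),leftmargin=*]
\item Generic Danielewski surfaces $xy=p(z)$ have isomorphic automorphism groups, but these are not isomorphic as ind-groups; see Makar-Limanov \cite{ML} and Leuenberger--Regeta \cite{LR}.
\item The smooth affine quadric surface and the quadric cone have isomorphic groups $\SAut$; see Regeta \cite{Re} and also \cite{LR}.
\item For Kleinian singularities of types $A$ and $D$, a Poisson deformation and the corresponding quantization have isomorphic automorphism groups; see Castellan \cite{Ca}.
\end{enumerate}
These are statements about surfaces, obtained by computing both groups and comparing the outcome. In higher dimensions such groups are rarely known. We show that coincidences of the kind i) and ii) have a geometric cause, which operates in every dimension.

\medskip

We need some terminology. A \emph{cone} is a normal Gorenstein affine variety $C$ of dimension $n\geq2$ with a grading $\kk[C]=\bigoplus_{m\geq0}\kk[C]_m$ such that $\kk[C]_0=\kk$, the $\GG_m$-action is faithful, $C$ is smooth outside its vertex, and the canonical module is generated by an $n$-form of degree $A\geq1$. We call $A$ the \emph{index}. An \emph{end} of an affine variety $X$ is an exhaustive ring filtration
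\[
0=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots\subseteq\kk[X]
\]
whose associated graded algebra is the coordinate ring of a cone $C$. Thus $X$ is a deformation of $C$ of negative weight in the sense of Pinkham \cite{Pi}. It carries a volume form $\omega$, unique up to a scalar. Let
\[
\cR=\bigoplus_{m\geq0}F_mt^m\qquad\text{and}\qquad B=\cR/t^A\cR .
\]
The \emph{boundary algebra} $B$ describes the divisor at infinity, thickened $A$ times. Two varieties with ends are \emph{asymptotic} if they belong to one algebraic family over a connected smooth curve in which $B$ is constant (Definition~\ref{def.structure}). Finally, let $G(X)$ be the subgroup of $\Aut(X)$ generated by all connected algebraic subgroups that preserve $\omega$. It contains $\SAut(X)$.

\begin{maintheorem}[see Sect.~\ref{sec.lifting}]\label{thmA}
Let $X$ and $X'$ be asymptotic affine varieties.
\begin{enumerate}[leftmargin=*]
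\item There is a group isomorphism $G(X)\to G(X')$ that restricts to an isomorphism of algebraic groups on each connected algebraic subgroup. It induces an isomorphism $\SAut(X)\simeq\SAut(X')$.
\item If $\SAut(X)$ is non-trivial, then $X$ and $X'$ are birational.
\end{enumerate}
\end{maintheorem}

One of the two varieties may be smooth and the other singular. For hypersurfaces the statement is explicit.

\begin{maincorollary}\label{corB}
Give the variables $x_0,\dots,x_n$, $n\geq2$, positive weights with greatest common divisor $1$ and sum $w$. Let $f$ be weighted homogeneous of degree $d<w$ with an isolated singularity at the origin. If $f_1,f_2$ have leading form $f$ and
\[
\deg(f_1-f_2)\leq 2d-w ,
\]
then $\SAut(\{f_1=0\})\simeq\SAut(\{f_2=0\})$. In particular, if $w\leq2d$, then the cone $f=0$ and its Milnor fibre $f=1$ have isomorphic groups $\SAut$.
\end{maincorollary}

For instance, let $P(z_1,\dots,z_{n-1})$ be a form of degree $d\geq\max(2,n-1)$ with an isolated critical point. Then all hypersurfaces $xy=P(z)+h(z)$ with $\deg h\leq d-n+1$ have the same group $\SAut$, and it acts infinitely transitively on the smooth locus of each of them \cite{AKZ}.

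\medskip

Our second theorem treats the full automorphism group. Call $X$ \emph{asymptotically conical} if it has an end with $B\simeq\kk[C][t]/(t^A)$ as graded $\kk[t]$-algebras. This condition is empty if $A=1$. If $\kk[C]$ is generated in degree one, then $F_1$ embeds $X$ into an affine space, and filtered isomorphisms are exactly the affine equivalences. We write $\Aff(X)$ for the algebraic group of filtered automorphisms. For a singular cone $C$, let $\Aut^1(C)$ be the group of automorphisms that act trivially on the tangent space at the vertex. It is torsion-free and residually nilpotent, since it acts unipotently on all jets at the vertex.

\begin{maintheorem}[see Sect.~\ref{sec.conical}]\label{thmC}
Let $X,X'$ be asymptotically conical, and assume that their cones $C,C'$ are singular and generated in degree one.
\begin{enumerate}[leftmargin=*]
\item If $X$ and $X'$ are isomorphic, then they are affinely equivalent.
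\item There is an injective homomorphism $\Aut(X)\to\Aut(C)$ that extends the natural action of $\Aff(X)$ on $C$ and yields an isomorphism
\[
\Aut(X)\simeq\Aut^1(C)\rtimes\Aff(X).
\]
\end{enumerate}
\end{maintheorem}

So the variety $X$ remembers its whole projective closure, while the non-linear part of its automorphism group depends only on the hyperplane section at infinity.

\begin{maincorollary}\label{corD}
Let $V$ be a smooth projectively normal variety of dimension $\geq2$, and let $H$ be a smooth hyperplane section with $-K_V\sim2H$. Let $C_H$ be the anticanonical cone over $H$. Then
\[
\Aut(V\setminus H)\simeq\Aut^1(C_H)\rtimes\Aut(V,H).
\]
If $(V',H')$ is another such pair and $V\setminus H\simeq V'\setminus H'$, then $(V,H)\simeq(V',H')$. If $C_H$ admits a non-trivial $\GG_a$-action, then so does $V\setminus H$, and $V$ is birational to $H\times\PP^1$.
\end{maincorollary}

The quintic del Pezzo threefold thus gives a three-parameter family of smooth affine threefolds with one and the same automorphism group, acting infinitely transitively outside a finite set (Proposition~\ref{prop.V5}). For a cubic threefold, the last assertion and the theorem of Clemens and Griffiths \cite{CG} recover the theorem of Cheltsov, Park and Won \cite{CPW} that the cone over a smooth cubic surface has no $\GG_a$-action. Irrationality of cubic threefolds was used before by Dubouloz and Kishimoto \cite{DK} to exclude cylinders in the complement of such a surface in $\PP^3$.

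The next consequence concerns a smooth spherical variety and a toric variety. By \cite{RvS} their automorphism groups are not isomorphic over $\mathbb{C}$. It turns out that they differ only by the homotheties.

\begin{maincorollary}\label{corE}
Let $C$ be the cone of singular $2\times2$-matrices. The automorphism group of the variety $\SL_2$ is isomorphic to the subgroup $\Aut^1(C)\rtimes\mathrm{O}_4$ of $\Aut(C)=\Aut^1(C)\rtimes(\GG_m\cdot\mathrm{O}_4)$. In particular, it retracts onto $\mathrm{O}_4$, and each of its finite subgroups embeds into $\mathrm{O}_4$.
\end{maincorollary}

The proofs rest on one observation. Near infinity, a family with constant boundary algebra has local connections, and the volume form converts their differences into logarithmic forms. Logarithmic forms remain logarithmic on every birational model. Kawamata--Viehweg vanishing then shows that every valuation along which $\omega$ has more than a logarithmic pole moves in the family, and that the leading terms of regular functions with a pole stay constant (Proposition~\ref{prop.constancy}). We apply this to the image of the given end under an arbitrary automorphism. A variant of the classical local Torelli argument for Calabi--Yau varieties identifies the resulting family (Lemma~\ref{lem.Torelli}).

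We do not classify all pairs of varieties with isomorphic groups, and we do not know whether the order $A$ is optimal. The hypothesis that the singularity is isolated cannot be dropped (Remark~\ref{rem.isolated}). By \cite{LR}, our isomorphisms are in general not isomorphisms of ind-groups.

\section{Preliminary results on logarithmic forms}\label{sec.prelim}

Let $L$ be a function field over $\kk$ and let $\nu$ be a divisorial valuation of $L$, given by a prime divisor $E$ on some model. We allow positive rational multiples of such valuations. For a rational $p$-form $\beta$, let $\nu(\beta)$ be the minimal value of its coefficients in a basis of $\Omega^p(\log E)$ at the generic point of $E$. We call $\beta$ \emph{logarithmic at $\nu$} if $\nu(\beta)\geq0$. For a derivation $\xi$ of $L$ put
\[
\nu(\xi)=\min_{g\neq0}\big(\nu(\xi g)-\nu(g)\big).
\]
It suffices to let $g$ run through a subring with quotient field $L$. If $\Omega$ is a form of top degree, then
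\begin{equation}\label{eq.rules}
\nu(\beta\wedge\gamma)\geq\nu(\beta)+\nu(\gamma),\qquad
\nu(d\beta)\geq\nu(\beta),\qquad
\nu(\iota_\xi\Omega)=\nu(\xi)+\nu(\Omega).
\end{equation}

The forms $dg/g$ are logarithmic at every $\nu$. Hence a section of $\Omega^p_W(\log\Delta)$, where $W$ is smooth and $\Delta$ has simple normal crossings (snc), is logarithmic at every $\nu$ with a centre on $W$. For the same reason, logarithmic forms stay logarithmic under extensions of valued function fields. For a \emph{Gauss extension}
\[
\tilde\nu\Big(\sum g_it^i\Big)=\min_i\big(\nu(g_i)+ic\big),\qquad c\in\mathbb{Q},
\]
of $\nu$ to $L(t)$ one has $\tilde\nu(\beta)=\tilde\nu(\dlt\wedge\beta)=\nu(\beta)$ for all forms $\beta$ of $L$.

We use the following known theorems.

\begin{theorem}\label{thm.known}
Let $W$ be a smooth variety and let $\Delta$ be a reduced snc divisor on it.
\begin{enumerate}[leftmargin=*]
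\item\label{KV} {\rm(Kawamata--Viehweg, \cite[\S1-2]{KMM})} Let $W$ be projective over an affine variety $S$. Assume that $\Delta$ is the support of an effective divisor $N$ that is nef and big over $S$. Then $H^1(W,K_W+\Delta+P)=0$ for each divisor $P$ that is nef over $S$.
\item\label{EV} {\rm(Esnault--Viehweg, see \cite[Theorem~31.1]{MP})} Let $U$ be smooth and let $D\subseteq U$ be a smooth divisor. If $\mu\colon W\to U$ is projective and an isomorphism over $U\setminus D$, and if $\Delta=\mu^{-1}(D)$, then $R^1\mu_*\Omega^p_W(\log\Delta)=0$ for all $p$.
\item\label{Del} {\rm(Deligne \cite{De})} If $W$ is projective, over any field of characteristic zero, then the map $\mathbb{H}^i(W,\Omega^{\geq p}_W(\log\Delta))\to H^i_{\mathrm{dR}}(W\setminus\Delta)$ is injective for all $i,p$.
\end{enumerate}
\end{theorem}

To obtain \eqref{KV} from the usual formulation, write $\Delta+P=(\Delta-\varepsilon N)+(\varepsilon N+P)$ for a small rational $\varepsilon>0$.

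\begin{lemma}\label{lem.noder}
A cone $C$ of index $A$ has no non-zero homogeneous derivation of degree $\leq-A$.
\end{lemma}

\begin{proof}
Let $\eta$ be such a derivation and put $\beta=\iota_\eta\omega$. This is a non-zero homogeneous form of degree $\leq0$. Since $A>0$, the singularity of $C$ is rational \cite{Fl,Wa}, hence canonical. So $\beta$ is regular on every resolution \cite[Theorem~1.4]{GKKP}. Let $\nu$ be the valuation given by the lowest degree, and let $e$ be the Euler field. For homogeneous forms, $\nu$ equals the degree. Thus $\deg\beta=0$. As $\beta$ is regular and $e$ vanishes along the divisor of $\nu$, we have $\nu(\iota_e\beta)>0$, and so $\iota_e\beta=0$. This means that $\eta=ge$ for a rational function $g$ of negative degree. But $e$ has no zero outside the vertex, so $g$ is regular, which is absurd.
\end{proof}

\begin{lemma}\label{lem.stable}
Let $S=\Spec O$ be a smooth affine curve with a nowhere vanishing vector field $\partial$, and let $Q$ be a $\kk$-vector space. Every $\partial$-stable $O$-submodule of $Q\otimes O$ equals $N\otimes O$ for a subspace $N\subseteq Q$.
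\end{lemma}

\begin{proof}
Over the ring of operators generated by $O$ and $\partial$, the module $O$ is simple with endomorphism ring $\kk$, and $Q\otimes O$ is a direct sum of copies of it.
\end{proof}

\section{Notation and setup concerning families}\label{sec.setup}

Let $B$ be a boundary algebra with cone $C$ of dimension $n$ and index $A$. It is flat over $\kk[t]/(t^A)$, and its relative canonical module is free. We fix a generator $\theta_B$ of degree $A$.

\begin{definition}\label{def.structure}
Let $S=\Spec O$ be a smooth affine variety and let $\cX=\Spec R$ be an $S$-scheme. A \emph{$B$-structure} on $\cX$ consists of an exhaustive ring filtration $0=F_{-1}\subseteq F_0\subseteq\cdots$ of $R$ by $O$-submodules, with Rees algebra $\cR=\bigoplus F_mt^m$, and an isomorphism of graded $O[t]$-algebras
\[
\cR/t^A\cR\simeq B\otimes O,
\]
the \emph{marking}. We then call $\cX$ a \emph{$B$-family}. Isomorphisms of $B$-families respect filtrations and markings. Two varieties with ends are \emph{asymptotic} if they are fibres of one $B$-family over a curve.
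\end{definition}

\subsection{The volume form}
Since $\cR/t\cR=\kk[C]\otimes O$, the $O$-modules $F_m$ and $R$ are free, and $\cR$ and $R$ are finitely generated normal domains. Units of $R$ lie in $F_0=O$. Each fibre $X_p$, $p\in S$, carries a $B$-structure.

The relative canonical module of $\cR$ over $O[t]$ is free, and it has a unique generator $\theta$ of degree $A$ that reduces to $\theta_B\otimes1$. Over $t\neq0$ we have $\Spec\cR=\cX\times\GG_m$ and $\theta=t^A\omega$, where $\omega$ is a generator of the relative canonical module of $\cX$ over $S$. We call $\omega$ the \emph{volume form} of the structure. Its formation commutes with base change.

In the rest of this section and in Sects.~\ref{sec.flat} and~\ref{sec.compatible}, $S$ is a curve with a nowhere vanishing vector field $\partial$. Any two points of a smooth affine curve have such a neighbourhood. Let $\sigma$ be the dual $1$-form, $\Omega=\omega\wedge\sigma$ and $L=\kk(\cX)$. Then
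\begin{equation}\label{eq.Pi}
\Pi=dt\wedge\theta\wedge\sigma=t^{A+1}\,\dlt\wedge\Omega
\end{equation}
is a volume form on the locus where $\Spec\cR\to S\times\AA^1_t$ is smooth. This locus contains
\[
D=\{t=0\}\setminus(\{\text{vertex}\}\times S).
\]

\subsection{Valuations at infinity}
Put $\overline{\cX}=\Proj\cR$. A divisorial valuation $\nu$ of $L$ is \emph{at infinity} if it has a centre in $\overline{\cX}\setminus\cX$, that is, if it is non-negative on $O$ but not on $R$. We normalize it to have value group $\mathbb{Z}$ and put
\[
a(\nu)=-\nu(\Omega).
\]
Let $\tilde\nu$ be the Gauss extension to $L(t)$ with the least value $\tilde\nu(t)$ such that $\tilde\nu\geq0$ on $\cR$. Its centre is the generic point of a $\GG_m$-stable subvariety of $D$, and by \eqref{eq.Pi}
\begin{equation}\label{eq.a}
a(\nu)=(A+1)\tilde\nu(t)-\tilde\nu(\Pi),
\end{equation}
where $\tilde\nu(\Pi)$ is the log discrepancy of $\tilde\nu$ over $\Spec\cR$. The filtration itself comes from a valuation $v$ at infinity, with $F_m=\{v\geq-m\}$. Here $\tilde v$ is the order along $D$, so that $a(v)=A$. For a valuation $w$ at infinity of a fibre we similarly put $a(w)=-w(\omega)$.

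\subsection{Connections}
We extend derivations of $L$ to $L(t)$ by letting them kill $t$. A \emph{chart} is a $\GG_m$-stable affine open subset $U\subseteq\Spec\cR$ that is smooth over $S\times\AA^1_t$ and on which some homogeneous $f\in\cR$ of positive degree is invertible. A \emph{connection} on $U$ is a derivation $\nabla$ of $L$ that extends $\partial$, is regular on $U$, and induces $\mathrm{id}\otimes\partial$ on $B\otimes O$ modulo $t^A$. We say that $\nabla$ is \emph{defined at} $\nu$ if $U$ contains the centre of $\tilde\nu$.

For each $f$ there is a chart containing $D\cap\{f\neq0\}$. Each chart carries a connection: by smoothness $\partial$ lifts to a vector field killing $t$, we correct it modulo $t^A$ by a relative vector field, and then we take its component of degree zero.

\begin{lemma}\label{lem.local}
Let $\nu$ be a valuation at infinity and let $\nabla,\nabla'$ be connections defined at $\nu$.
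\begin{enumerate}[leftmargin=*]
\item\label{local1} If $\eta$ is a vector field near the centre of $\tilde\nu$ with $\eta(t)=0$, then $\tilde\nu(t^A\eta)\geq a(\nu)$.
\item\label{local2} The form $\iota_{\nabla-\nabla'}\Omega$ is logarithmic at $\nu$. Equivalently, $\nu(\nabla-\nabla')\geq a(\nu)$.
\item\label{local3} The form $d\iota_\nabla\Omega$ is logarithmic at $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\iota_{t^A\eta}(\dlt\wedge\Omega)=\iota_\eta(\Pi/t)$ has logarithmic poles along the smooth divisor $D$. So it is logarithmic at $\tilde\nu$, and \eqref{eq.rules} gives \eqref{local1}. Since $\nabla-\nabla'$ is of the form $t^A\eta$, we get \eqref{local2}.

Write $d\iota_\nabla\Omega=e\,\Omega$. Then $e$ is the divergence of $\nabla$ with respect to $\Pi$. It is divisible by $t^A$, because $\theta\equiv\theta_B\otimes1$ modulo $t^A$. Hence $\dlt\wedge e\,\Omega=(e/t^A)\,\Pi/t$ is logarithmic.
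\end{proof}

\section{Results on flat valuations}\label{sec.flat}

The connections exist only near infinity. The following result says that they nevertheless act on regular functions, up to a controlled error.

\begin{proposition}\label{prop.key}
Let $\nu$ be a valuation at infinity and let $\nabla$ be defined at $\nu$. For every $g\in R$ there is $h\in R$ with
\[
\nu(\nabla g-h)\geq\min(0,\nu(g))+a(\nu).
\]
\end{proposition}

\begin{proof}
Choose a projective resolution $\mu\colon W\to\overline{\cX}$ such that $\Delta=\mu^{-1}(\overline{\cX}\setminus\cX)$ is an snc divisor, $\nu$ is given by a component of $\Delta$, and $g$ defines a morphism $W\to\PP^1$. The polar divisor $P$ of $g$ is nef and supported on $\Delta$. The boundary of $\overline{\cX}$ supports an effective ample Cartier divisor. By Theorem~\ref{thm.known}\eqref{KV}, the sheaf $\mathcal{F}=\mathcal{O}_W(K_W+\Delta+P)$ therefore satisfies $H^1(W,\mathcal{F})=0$.

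Cover $D$ by charts $U_1,\dots,U_r$ with connections $\nabla_1=\nabla,\nabla_2,\dots,\nabla_r$. Let $W_i$ be the preimage of $U_i/\GG_m\subseteq\overline{\cX}$, and let $W_0=\mu^{-1}(\cX)$. Put
\[
\alpha_0=0,\qquad\alpha_i=\nabla_i(g)\,\Omega\quad(i\geq1).
\]
The form $\alpha_i$ is regular on $W_0\cap W_i$. For $i,j\geq1$ we have $\alpha_i-\alpha_j=dg\wedge\iota_{\nabla_i-\nabla_j}\Omega$. By Lemma~\ref{lem.local}\eqref{local2}, this form has value at least $\nu'(g)$ at each component $\nu'$ of $\Delta$ that meets $W_i\cap W_j$. Thus $(\alpha_i-\alpha_j)$ is a cocycle with values in $\mathcal{F}$.

It follows that there is $h\in L$ with $h\Omega-\alpha_i\in\mathcal{F}(W_i)$ for all $i$. The case $i=0$ shows that $h$ has no pole on the normal variety $\cX$. The case $i=1$ is the asserted inequality.
\end{proof}

\begin{definition}
A valuation $\nu$ at infinity is \emph{flat} if it is trivial on $\kk(S)$, $a(\nu)>0$, and $\nu(\nabla)\geq0$ for a connection $\nabla$ defined at $\nu$.
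\end{definition}

By Lemma~\ref{lem.local}\eqref{local2} the choice of $\nabla$ is irrelevant. For a valuation $w$ of $\kk(X_p)$ and $j\geq1$, put
\[
Q^w_{m,j}=\{g\in\kk(X_p)\mid w(g)\geq-m\}\big/\{g\in\kk(X_p)\mid w(g)\geq-m+j\}.
\]

\begin{lemma}\label{lem.transport}
Let $p\in S$. There is a bijection $\nu\mapsto\nu_p$ from the flat valuations onto the divisorial valuations $w$ at infinity of $X_p$ with $a(w)>0$, and it has the following properties.
\begin{enumerate}[leftmargin=*]
\item $a(\nu_p)=a(\nu)$, and $\nu_p(g|_{X_p})\geq\nu(g)$ for all $g\in R$.
\item Put $F^\nu_m=\{g\in R\mid\nu(g)\geq-m\}$ and $w=\nu_p$. For $1\leq j\leq a(\nu)$ there are $O$-linear injections
\[
\lambda_{m,j}\colon F^\nu_m/F^\nu_{m-j}\to Q^w_{m,j}\otimes O,
\]
compatible with products and with the inclusions $F^\nu_m\subseteq F^\nu_{m+1}$. The value of $\lambda_{m,j}(g)$ at $p$ is the class of $g|_{X_p}$.
\item For $g,h\in F^\nu_m$ we have $\lambda_{m,j}(h)=\partial\lambda_{m,j}(g)$ if and only if $\nu(\nabla g-h)\geq-m+j$.
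\end{enumerate}
\end{lemma}

\begin{proof}
We compare $\cX$ with the constant family, whose Rees algebra is $\cR'=\cR_p\otimes O$. Take finitely many homogeneous generators of $\kk[C]$ of positive degree. For each of them, choose homogeneous lifts $f\in\cR$ and $f'\in\cR_p$ with the same class in $B\subseteq B\otimes O$. The algebras $\cR_f/(t^i)$ and $\cR'_{f'}/(t^i)$ are smooth over $O[t]/(t^i)$, and they are identified for $i=A$. By infinitesimal lifting we obtain compatible graded isomorphisms for all $i$. So we get an isomorphism
\[
\varphi\colon\widehat{\cR_f}\to\widehat{\cR'_{f'}}
\]
of $t$-adic completions over $O[[t]]$. We may arrange that it is the identity over $p$. To each valuation centred on $D$ we apply the first of these finitely many isomorphisms for which $f$ does not vanish at the centre.

A divisorial valuation is reached by blowing up its successive centres \cite[Lemma~2.45]{KM}. If the centre lies on $D$, this process depends only on the $t$-adic completion. Hence $\varphi$ gives a bijection between the divisorial valuations of $\cR$ and of $\cR'$ centred on $D$. It preserves centres, log discrepancies, the value of $t$, and $\GG_m$-invariance. By \eqref{eq.a} we obtain a bijection $\nu\mapsto\nu'$ between the valuations at infinity of $\cX$ and of $X_p\times S$, with $a(\nu)=a(\nu')$.

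The derivation $\varphi^{-1}\partial\varphi-\nabla$ is a $t$-adic limit of vector fields $t^A\eta$ as in Lemma~\ref{lem.local}\eqref{local1}. So it raises values by at least $a(\nu)$. In particular, $\nu$ is flat if and only if $\nu'$ is flat. By Lemma~\ref{lem.stable}, the valuation ideals of a flat $\nu'$ are of the form $\mathfrak{b}\otimes O$. Thus the flat valuations of $X_p\times S$ are exactly the constant extensions of the valuations $w$ of the statement. We put $\nu_p=w$, and we let $\lambda_{m,j}(g)$ be the class of $\varphi(g)$. The three properties follow.
\end{proof}

The next proposition is the central result of this section. Write $F^w_m=\{g\in\kk[X_p]\mid w(g)\geq-m\}$.

\begin{proposition}\label{prop.constancy}
Let $\nu$ be flat, $p\in S$, $w=\nu_p$ and $m\geq0$. Then the restriction $F^\nu_m\to F^w_m$ is surjective, and for $1\leq j\leq a(\nu)$ the map $\lambda_{m,j}$ gives an isomorphism
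\[
F^\nu_m/F^\nu_{m-j}\simeq(F^w_m/F^w_{m-j})\otimes O.
\]
Moreover, $F^\nu_{-1}=0$ if and only if $F^w_{-1}=0$.
\end{proposition}

\begin{proof}
Let $g\in F^\nu_m$ and take $h$ from Proposition~\ref{prop.key}. Then $\nu(\nabla g-h)\geq-m+a(\nu)$. As $\nu$ is flat, $h\in F^\nu_m$, and $\lambda_{m,j}(h)=\partial\lambda_{m,j}(g)$. So the image of $\lambda_{m,j}$ is $\partial$-stable. By Lemma~\ref{lem.stable} it equals $N_{m,j}\otimes O$, and evaluation at $p$ shows that $N_{m,j}$ is the image of $F^\nu_m$ in $Q^w_{m,j}$. Hence the isomorphism will follow from the surjectivity.

Let $g_p\in F^w_m$ and choose a lift $g\in F^\nu_l$ with $l\geq m$ minimal. If $l>m$, then $\lambda_{l,1}(g)\in N_{l,1}\otimes O$ vanishes at $p$. So it is the image of some $g'\in\mathfrak{m}_pF^\nu_l$. Now $g-g'\in F^\nu_{l-1}$ is another lift, a contradiction.

Assume that $F^w_{-1}=0$. Then $F^\nu_{-1}\subseteq\mathfrak{m}_pR$. Since $\nu$ is trivial on $\kk(S)$, we may localize at $p$, divide by a uniformizer and repeat. This gives $F^\nu_{-1}\subseteq\bigcap_i\mathfrak{m}_p^iR=0$. Conversely, assume that $F^\nu_{-1}=0$. An element of $F^w_{-1}$ lifts to some $g\in F^\nu_0\simeq N_{0,1}\otimes O$ that vanishes at $p$. So $g\in\mathfrak{m}_pF^\nu_0$, and the element is zero.
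\end{proof}

\section{Compatible structures}\label{sec.compatible}

We now consider several structures on the same $S$-scheme $\cX$, possibly with different boundary algebras. Their volume forms differ by units of $O$. So the notion of a valuation at infinity and the function $a$ are the same for all of them.

\begin{definition}
Take two structures on $\cX$, with valuations $v_1,v_2$ and connections denoted by $\nabla^1,\nabla^2$. The second is \emph{compatible} with the first if $\iota_{\nabla^1-\nabla^2}\Omega$ is logarithmic at $v_2$, where both connections are defined at $v_2$.
\end{definition}

Let $A_2=a(v_2)$ be the index of the second structure. Compatibility means that $v_2(\nabla^1-\nabla^2)\geq A_2$. Equivalently, $v_2$ is flat for the first structure, and the second marking turns the operator induced by $\nabla^1$ on $F^{v_2}_m/F^{v_2}_{m-A_2}$ into $\partial$ for all $m$.

\begin{proposition}\label{prop.extension}
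Let $\cX$ be a $B$-family and $p\in S$. Every $B'$-structure on the variety $X_p$ is the fibre of a unique compatible $B'$-structure on $\cX$.
\end{proposition}

\begin{proof}
Let $w$ be the valuation of the given $B'$-structure and let $A'$ be its index. Then $a(w)=A'>0$. Let $\nu$ be the flat valuation with $\nu_p=w$. By Proposition~\ref{prop.constancy}, the filtration $F^\nu$ and the maps $\lambda_{m,A'}$ form a $B'$-structure with the given fibre. It is compatible by Lemma~\ref{lem.transport}(3).

The valuation $\nu'$ of any other such structure is flat. By Proposition~\ref{prop.constancy}, the filtration of $\nu'_p$ is that of $w$. Hence $\nu'_p=w$ and $\nu'=\nu$. The two markings differ by an automorphism of $B'\otimes O$ that commutes with $\partial$ and is the identity at $p$. So they coincide.
\end{proof}

\begin{proposition}\label{prop.comparison}
If a second structure is compatible with a first one, then $\iota_{\nabla^1-\nabla^2}\Omega$ is logarithmic at every valuation $\nu$ at infinity at which both connections are defined. Consequently, compatibility is an equivalence relation. The volume forms of compatible structures differ by a constant.
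\end{proposition}

\begin{proof}
Let $U$ be the chart of $\nabla^2$ and let $D=\{t=0\}\subseteq U$. Let $\overline{\cX}_1$ be the compactification given by the first structure. Choose $\mu\colon W\to U$ and $\Delta$ as in Theorem~\ref{thm.known}\eqref{EV}, such that $U\setminus D\to\cX$ extends to a morphism $\psi\colon W\to\overline{\cX}_1$. Some element $gt^d$ with $g\in R$ and $d>0$ is invertible on $U$. So $g$ has a pole along every component of $\Delta$, and $\psi(\Delta)$ lies in the boundary of $\overline{\cX}_1$.

Cover this boundary by the images of charts with connections $\nabla^1_i$, and let $W_i$ be their preimages in $W$. After shrinking $U$ to an affine neighbourhood of the centre of $\tilde\nu$, the $W_i$ cover $W$. By Lemma~\ref{lem.local}\eqref{local2}, the forms $\iota_{\nabla^1_i-\nabla^1_j}\Omega$ are a cocycle with values in $\Omega^n_W(\log\Delta)$. By Theorem~\ref{thm.known}\eqref{EV} they equal $\beta_i-\beta_j$ for sections $\beta_i$ of this sheaf over $W_i$. The form
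\[
\delta=\iota_{\nabla^1_i-\nabla^2}\Omega-\beta_i
\]
does not depend on $i$, and it is regular on $U\setminus D$. By compatibility it is logarithmic at the generic point of $D$. So it is a section of the locally free sheaf $\Omega^n_U(\log D)$. Choose $i$ such that $W_i$ contains the centre of $\tilde\nu$. Then $\delta+\beta_i$ is logarithmic at $\tilde\nu$. This proves the first statement. Symmetry and transitivity follow by applying it to the valuations of the structures involved.

Finally, write $\Omega_2=c\,\Omega_1$ with $c\in O^*$. Modulo forms that are logarithmic at $v_2$, Lemma~\ref{lem.local}\eqref{local3} gives
\[
0\equiv d\iota_{\nabla^2}\Omega_2\equiv d(c\,\iota_{\nabla^1}\Omega_1)\equiv(\partial c)\,\Omega_1 .
\]
Since $v_2(\Omega_1)<0$ and $v_2$ is trivial on $\kk(S)$, we get $\partial c=0$.
\end{proof}

\section{Isomorphisms of families}\label{sec.isom}

\begin{lemma}\label{lem.isom}
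Let $\cY,\cY'$ be $B$-families over a smooth affine variety $T$. There is at most one isomorphism between them. It exists as soon as they become isomorphic over some extension of $\kk(T)$, and in particular if their fibres are isomorphic over a dense subset of $T$.
\end{lemma}

\begin{proof}
Consider an automorphism of the Rees algebra that is the identity modulo $t^j$, where $j\geq A$. Modulo $t^{j+1}$ it differs from the identity by $t^j$ times a $\kk[T]$-linear derivation of $\kk[C]\otimes\kk[T]$ of degree $-j$. This derivation vanishes by Lemma~\ref{lem.noder}. Induction gives uniqueness, also after extending scalars to any field.

Isomorphisms are parametrized by a $T$-scheme of finite type. Under either assumption, there is thus one over a finite extension of $K=\kk(T)$. By uniqueness it descends to an isomorphism $\varphi\colon\cR'_K\to\cR_K$. It suffices to show that $\varphi$ is defined over the local ring $O$ of each prime divisor of $T$. This holds modulo $t^A$. Assume that it holds modulo $t^j$ for some $j\geq A$. Then the polar part of $\varphi$ modulo $t^{j+1}$ is $t^j$ times a derivation $\kk[C]\to\kk[C]\otimes(K/O)$ of degree $-j$. It vanishes by Lemma~\ref{lem.noder}, and we conclude by induction.
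\end{proof}

\begin{lemma}\label{lem.Torelli}
Let $Y$ be an affine variety and $T$ a smooth affine variety. Assume that $Y\times T$ carries a $B$-structure over $T$ whose volume form is pulled back from $Y$. Then all fibres are isomorphic as varieties with $B$-structure.
\end{lemma}

\begin{proof}
We may assume that $T$ is a curve with a nowhere vanishing vector field $\partial$, which we let act on the second factor of $Y\times T$. Put $K=\kk(T)$. Let $W$ be a projective resolution of $\Proj\cR_K$ such that the preimage $\Delta$ of the boundary is an snc divisor. As in the proof of Proposition~\ref{prop.key}, cover $W$ by $W_0=W\setminus\Delta$ and by open sets $W_i$ that come from charts with connections $\nabla_i$. Consider the following $(n-1)$-forms over $K$:
\[
\gamma_0=0,\qquad\gamma_i=\iota_{\nabla_i-\partial}\,\omega\quad(i\geq1).
\]
The form $\gamma_i$ is regular on $W_i\setminus\Delta$. The differences $\gamma_i-\gamma_j$ have logarithmic poles by Lemma~\ref{lem.local}\eqref{local2}. So do the forms $d\gamma_i$, by Lemma~\ref{lem.local}\eqref{local3} and because $\partial$ preserves $\omega$.

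Therefore the \v{C}ech--de Rham coboundary of $(\gamma_i)$ defines a class in the group $\mathbb{H}^n(W,\Omega^{\geq n-1}_W(\log\Delta))$ whose image in $H^n_{\mathrm{dR}}(W_0)$ is zero. By Theorem~\ref{thm.known}\eqref{Del} this class vanishes, and so does its image $(\gamma_i-\gamma_j)$ in $H^1(W,\Omega^{n-1}_W(\log\Delta))$. Hence there is a form $\gamma$ such that $\gamma-\gamma_i$ is a section of $\Omega^{n-1}_W(\log\Delta)$ over $W_i$ for all $i\geq0$.

Write $\gamma=\iota_\xi\omega$. As $Y_K$ is normal, $\xi$ is a regular vector field on it. The derivation $\nabla=\partial+\xi$ of $K[Y_K]$ satisfies $v(\nabla-\nabla_i)\geq A$, where $v$ is the valuation of the structure. So it preserves the filtration and induces $\partial$ on $B\otimes K$.

Let $\tau=\exp(\varepsilon\partial)\colon K\to K((\varepsilon))$. Then $\exp(\varepsilon\nabla)$ is an isomorphism between the two $B$-structures obtained by base change along $\tau$ and along the inclusion $K\subseteq K((\varepsilon))$. These two embeddings define a dominant map $\Spec K((\varepsilon))\to T\times T$. Now apply Lemma~\ref{lem.isom} over $T\times T$.
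\end{proof}

\begin{proposition}\label{prop.variation}
Let $\cX$ be a $B$-family over a curve $S$ as in Sect.~\ref{sec.setup}, let $p\in S$, and let $Y$ be a variety with a $B'$-structure. Let $g_u\colon X_p\to Y$ be an algebraic family of isomorphisms, parametrized by a variety $T$, such that $g_u^*\omega_Y$ does not depend on $u$. Denote by $\cY_u$ the scheme $\cX$ with the compatible $B'$-structure whose fibre at $p$ is the pull-back of that of $Y$ by $g_u$.

Then there is a dominant morphism $T'\to T$ from a variety $T'$ such that $\cY_u\simeq\cY_{u'}$ for all $u,u'\in T'$, and these isomorphisms depend algebraically on $(u,u')$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop.extension} to the generic member of the family, over an algebraic closure of $\kk(T)$. The resulting structure is given by finitely many data. So it spreads out to a $B'$-structure on $\cX\times T'$ over $S\times T'$, where $T'$ is smooth and affine and dominates $T$. Over $\{p\}\times T'$ it is the pull-back by the $g_u$. Compatibility is a condition on the values of finitely many rational functions under the valuation of this structure. These values do not change under a general specialization. After shrinking $T'$, the restriction to $S\times\{u\}$ is therefore $\cY_u$ for all $u\in T'$.

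The volume form of this structure is $c\,\omega$ for a unit $c$ on $S\times T'$. By Proposition~\ref{prop.comparison}, $c$ is constant on each $S\times\{u\}$. By assumption it is constant on $\{p\}\times T'$. So $c$ is constant, and Lemma~\ref{lem.Torelli} applies over $\{q\}\times T'$ for every $q\in S$. We conclude with Lemma~\ref{lem.isom} over $S\times T'\times T'$.
\end{proof}

\section{Lifting algebraic subgroups}\label{sec.lifting}

Let $\cX$ be a $B$-family over a curve $S$ as in Sect.~\ref{sec.setup}. An automorphism of the $S$-scheme $\cX$ is \emph{horizontal} if it pulls the given structure back to a compatible one. By Proposition~\ref{prop.comparison}, the horizontal automorphisms form a group $\Hor(\cX)$, namely the stabilizer of the compatibility class. We prove the following more precise version of Theorem~\ref{thmA}.

\begin{theorem}\label{thm.lifting}
Let $p,q\in S$.
\begin{enumerate}[leftmargin=*]
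\item\label{lift1} The restriction $\rho_p\colon\Hor(\cX)\to\Aut(X_p)$ is injective.
\item\label{lift2} Every connected algebraic subgroup $H\subseteq\Aut(X_p)$ that preserves the volume form lies in the image of $\rho_p$, and the resulting action of $H$ on $\cX$ is algebraic.
\item\label{lift3} If $X_p$ admits a non-trivial $\GG_a$-action, then $X_q$ is birational to $X_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{lift1}: If $\rho_p(\Phi)$ is the identity, then $\Phi$ preserves the $B$-structure, by the uniqueness in Proposition~\ref{prop.extension}. So $\Phi$ is the identity by Lemma~\ref{lem.isom}.

\eqref{lift2}: Apply Proposition~\ref{prop.variation} with $Y=X_p$ and $T=H$. The isomorphism $\cY_u\to\cY_{u'}$ is an automorphism of $\cX$ that carries one compatible structure to another. So it is horizontal. By Lemma~\ref{lem.isom} its restriction to $X_p$ is $g_{u'}^{-1}g_u$. Since $T'\to H$ is dominant, the map $T'\times T'\to H$, $(u,u')\mapsto g_{u'}^{-1}g_u$, is surjective. Thus $H$ acts on $\cX$, and the action becomes a morphism after pull-back to $T'\times T'$.

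In particular, $R$ is a union of finite-dimensional $H$-modules whose matrix coefficients become regular on $T'\times T'$. In characteristic zero these coefficients are then regular on a dense open subset of $H$, and by translation they are regular everywhere.

\eqref{lift3}: Let $\xi$ be a non-zero locally nilpotent derivation of $\kk[X_p]$ and let $K$ be the quotient field of its kernel. Then $K\otimes_{\ker\xi}\kk[X_p]=K[r]$ for some $r$. Let $w=-\deg_r$. The volume form is $\GG_a$-invariant, so it is the product of $dr$ with a form of $K$. Hence $a(w)=1$. Let $\nu$ be the flat valuation with $\nu_p=w$.

We apply Proposition~\ref{prop.constancy} at $p$ and at $q$. It shows that $F^{\nu_q}_{-1}=0$, and that the graded algebras of $w$ and of $\nu_q$ are isomorphic. So $F^{\nu_q}_0\simeq\ker\xi$, and each graded piece of $\nu_q$ has rank one over this ring. Choose $r'\in F^{\nu_q}_1\setminus F^{\nu_q}_0$. By induction on $m$ we get $F^{\nu_q}_m\subseteq K[r']$. Thus $\kk(X_q)=K(r')\simeq\kk(X_p)$.
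\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $X=X_p$ and $X'=X_q$. By Theorem~\ref{thm.lifting}, the map $\rho_q\rho_p^{-1}$ is defined and injective on $G(X)$, and it is algebraic on each connected algebraic subgroup. By Proposition~\ref{prop.comparison}, a horizontal automorphism multiplies $\omega$ by a constant. So the image lies in $G(X')$. Exchanging $p$ and $q$ gives the inverse. The second statement is Theorem~\ref{thm.lifting}\eqref{lift3}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
The cone $f=0$ has index $A=w-d$. Homogenize the polynomial $(1-s)f_1+sf_2$ with a variable $t$ of weight one. Since $\deg(f_1-f_2)\leq d-A$, the result is independent of $s$ modulo $t^A$. So it defines a $B$-family over $\AA^1$.
\end{proof}

\section{Asymptotically conical varieties}\label{sec.conical}

Let $X$ be asymptotically conical, with Rees algebra $\cR$ and a fixed marking by $B=\kk[C][t]/(t^A)$. We assume that $C$ is singular and generated in degree one. Then $C$ has no non-zero derivation of negative degree, because vector fields vanish at the only singular point. The argument of Lemma~\ref{lem.isom} gives:
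\begin{equation}\label{eq.rigid}
\parbox{0.85\textwidth}{a graded $\kk[t]$-automorphism of $B$ or of $\cR$ that is the identity modulo $t$ is the identity.}
\end{equation}
So a marking is determined by its reduction modulo $t$.

Substituting $st$ for $t$ in $\cR$ produces a $B$-family $\cX$ over $\AA^1_s$ with $X_1=X$ and $X_0=C$. We call it the \emph{Rees family} of $X$. Its underlying scheme is $\Spec\cR$, with $s$ in the role of $t$. So it carries a $\GG_m$-action.

For a $B$-family $\cY$ over $\AA^1$ and $u\in\kk^*$, let $\cY^u$ be the pull-back under $s\mapsto us$, with the marking composed with the homothety $u^{-1}$ of $C$. This defines an action of $\kk^*$ on isomorphism classes of $B$-families. For a Rees family, the action of $u$ on $\Spec\cR$ is an isomorphism $\cX\to\cX^u$.

\begin{lemma}\label{lem.Rees}
Let $C'$ be a cone generated in degree one and let $g_0\colon C\to C'$ be any isomorphism of varieties. Let $\cY$ be the scheme $\cX$ with the compatible structure whose fibre at $0$ is pulled back from $C'$ by $g_0$. Then $\cY$ is isomorphic to the Rees family of its fibre $Y_1$.
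\end{lemma}

\begin{proof}
Passing to tangent cones, we see that $C$ and $C'$ are isomorphic as cones. So they have the same index. Hence the isomorphisms $g_u=u^{-1}\circ g_0\circ u$ satisfy the assumption of Proposition~\ref{prop.variation}.

Compatibility is not affected by the base change $s\mapsto us$ or by constant changes of markings. So the isomorphism $\cX\to\cX^u$ pulls the structure of $\cY^u$ back to a compatible structure on $\cX$. Its fibre at $0$ is given by $g_u$. By Proposition~\ref{prop.variation}, $\cY^u\simeq\cY^{u'}$ for general $u,u'$, and therefore $\cY\simeq\cY^u$ for all $u$. Thus $Y_u$ is isomorphic to $Y_1$ with the marking changed by the homothety $u$. The same holds for the fibres of the Rees family of $Y_1$. We conclude with Lemma~\ref{lem.isom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\cX,\cX'$ be the Rees families of $X,X'$. Any isomorphism of $\AA^1$-schemes $\Phi\colon\cX\to\cX'$ maps vertex to vertex. Since $\cR$ and $\cR'$ are generated in degree one, passing to tangent cones yields a $\GG_m$-equivariant isomorphism $\gr\Phi\colon\cX\to\cX'$ over $\AA^1$. This is the same as a filtered isomorphism $X\to X'$. Over $0$, it is the linear part of $\Phi|_C$.

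(1): Let $g\colon X\to X'$ be an isomorphism. Let $\cY$ be $\cX$ with the compatible structure whose fibre at $1$ is pulled back from $X'$ by $g$. The fibre $Y_0$ is the variety $C$, equipped with an end whose cone is $C'$. This end embeds $C$ into an affine space. The projective closure has degree $\deg C'$, and it has a point of multiplicity $\deg C$. Hence $\deg C\leq\deg C'$, and by symmetry equality holds.

A projective variety with a point whose multiplicity equals the degree is a cone with this point as a vertex. So $Y_0$ is filtered isomorphic to its cone at infinity $C'$, and by \eqref{eq.rigid} this isomorphism respects the markings. Lemma~\ref{lem.Rees} now gives an isomorphism $\cY\simeq\cX'$. In other words, $g$ extends to an isomorphism $\Phi\colon\cX\to\cX'$ that pulls the structure of $\cX'$ back to a compatible one. Then $\gr\Phi$ is the required affine equivalence.

(2): For $X'=X$, the previous paragraph shows that $\rho_1\colon\Hor(\cX)\to\Aut(X)$ is surjective. So it is bijective, and $\rho_0\rho_1^{-1}$ embeds $\Aut(X)$ into $\Aut(C)$.

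An element of $\Aff(X)$ acts on $\cX$ preserving the filtration, and by \eqref{eq.rigid} it changes the marking by a constant automorphism. So it is horizontal. Thus $\Phi\mapsto\gr\Phi$ is a retraction $\Hor(\cX)\to\Aff(X)$. By \eqref{eq.rigid} its kernel is $\rho_0^{-1}(\Aut^1(C))$.

It remains to lift a given $g_0\in\Aut^1(C)$. By Lemma~\ref{lem.Rees}, it extends to an isomorphism $\Phi$ from $\cX$ onto some Rees family $\cX''$, and $\Phi$ pulls the structure of $\cX''$ back to a compatible one. The map $\gr\Phi$ is the identity over $0$. By \eqref{eq.rigid} it is an isomorphism of $B$-families. So $(\gr\Phi)^{-1}\circ\Phi$ is horizontal and restricts to $g_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
Let $\cR=\bigoplus_mH^0(V,mH)$ and let $t$ be the equation of $H$. By Kodaira vanishing, $\cR$ is Gorenstein and $\cR/t\cR=\kk[C_H]$. The cone $C_H$ has index one, so it is singular and $V\setminus H$ is asymptotically conical. Filtered isomorphisms are the same as isomorphisms of pairs. The first two statements thus follow from Theorem~\ref{thmC}. The last one follows from Theorem~\ref{thmA}, applied to the Rees family.
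\end{proof}

\begin{proof}[Proof of Corollary~\ref{corE}]
The cone $x_1x_4-x_2x_3=0$ has index two, and the Rees algebra of $\SL_2$ is given by $x_1x_4-x_2x_3=t^2$. So Theorem~\ref{thmC} applies, with $\Aff(\SL_2)=\mathrm{O}_4$. Finite subgroups meet the torsion-free group $\Aut^1(C)$ trivially.
\end{proof}

\section{Examples}\label{sec.examples}

Let $V_5\subseteq\PP^6$ be the quintic del Pezzo threefold. Its automorphism group is $\mathrm{PGL}_2$, and $\PP^6$ is the space of binary sextics \cite{MU}. Its smooth hyperplane sections are quintic del Pezzo surfaces, so they are all isomorphic. Let $C$ be their anticanonical cone.

\begin{proposition}\label{prop.V5}
The varieties $X=V_5\setminus H$, where $H$ runs through the $\mathrm{PGL}_2$-orbits of smooth hyperplane sections with trivial stabilizer, form a three-parameter family of pairwise non-isomorphic smooth affine threefolds. Each satisfies $\Aut(X)\simeq\Aut^1(C)$, and this group acts infinitely transitively on the complement of a finite subset of $X$.
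\end{proposition}

\begin{proof}
A general binary sextic has trivial stabilizer in $\mathrm{PGL}_2$. By Corollary~\ref{corD}, only the transitivity remains to be proved. Let $\cX$ be the Rees family of $X$. Let $Z\subseteq\cX$ be the closed set of points at which the vector fields of all $\GG_a$-actions over $\AA^1$ span a space of dimension less than three. It is $\GG_m$-stable. By Perepechko \cite{Pe}, the $\GG_a$-actions on $C$ span the tangent space at every smooth point. They lift to $\cX$ by Theorem~\ref{thm.lifting}. So $Z$ meets $\{s=0\}$ only in the vertex, and $Z\cap X$ is finite. By \cite[\S1 and Theorem~2.2]{AFKKZ}, $\SAut(X)$ has an open orbit containing $X\setminus Z$, and it acts infinitely transitively on this orbit.
\end{proof}

\begin{remark}\label{rem.isolated}
Give $x,y,z$ weight $2$ and $u$ weight $1$. The polynomials $f_1=xz-y^2$ and $f_2=xz-y^2+u$ satisfy the degree condition of Corollary~\ref{corB}, but the singularity of $f_1$ is not isolated. The variety $\{f_2=0\}$ is $\AA^3$, and $\SL_3$ acts faithfully on it. On $\{f_1=0\}$, an action of $\SL_3$ fixes the singular line pointwise. On the four-dimensional tangent space at the origin it preserves a quadratic form of rank three. So it acts trivially on this space, and hence on the variety. The conclusion of Theorem~\ref{thmA} therefore fails for this pair.
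\end{remark}

\end{document}
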